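# Euler elements, cyclic dilations and Audin's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a closed, oriented, relatively Spin Lagrangian submanifold of a Liouville manifold with a cyclic dilation. Y. Li proved that the fundamental class of $L$ becomes a boundary in completed string homology after twisting by a Maurer–Cartan element, and deduced a general form of Audin's conjecture. We give a short proof that uses only regular moduli spaces of dimension at most one in Hamiltonian Floer theory. It needs neither Kuranishi structures nor chain level string topology. The Maurer–Cartan element comes from an algebraic fact: the bracket with the Liouville class of $L$ is an Euler derivation, so every deformation of positive area is a twist.

## 1. Introduction

### 1.1 Closed Lagrangian submanifolds in $\mathbb C^n$

By a theorem of Gromov, a closed Lagrangian submanifold of $\mathbb C^n$ is never exact. Audin's conjecture, proved by Cieliebak–Mohnke [CM], adds that a Lagrangian torus has minimal Maslov number 2. Fukaya [Fu1] proposed, and Irie [Ir] carried out, an argument that covers every aspherical Spin Lagrangian $L$. The boundaries of holomorphic discs form a Maurer–Cartan element in the chains on the free loop space $\mathcal LL$, and displaceability makes $[L]$ a boundary for the twisted differential.

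Y. Li [Li] extended this to many Liouville manifolds by working $S^1$-equivariantly. That proof requires cyclically invariant Kuranishi structures and perturbations on moduli spaces of all dimensions, a chain level string bracket, and an approximation scheme in the energy. Faisal–Li [FL] build on the same method, and S. Li [LiS] develops a version for based loops.

### 1.2 Cyclic dilations and twisted Viterbo functoriality

Let $M$ be the completion of a $2n$-dimensional Liouville domain $(\overline M,\theta)$ with $c_1(M)=0$, and put $\omega=d\theta$. Fix a trivialization of the canonical bundle and a $\mathbb Z_2$-gerbe $\alpha$, which twists all Floer complexes. Equivariant symplectic cohomology is computed by
$$SC^*(M)\otimes\mathbb R(\!(u)\!)/u\mathbb R[\![u]\!],\qquad |u|=2.$$
A *cyclic dilation* is a class in $SH^1_{S^1}(M)$ that the marking map sends to the unit. By the Gysin sequence, one exists if and only if the unit is exact in this complex.

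For an exact Lagrangian $L$, Viterbo restriction carries this relation to string homology. For a non-exact one, the target is expected to be twisted by a Maurer–Cartan element [CL, La, Li]. Zhou [Zho] constructs a truncated restriction map. Groman [Gr] proves that the Floer theory of a Liouville subdomain is intrinsic to leading order in relative area, and conjectures that the higher terms are such a twist.

### 1.3 New results

For $a\in H_1(L;\mathbb Z)$, let $\theta(a)$ be its period, $\mu(a)$ its Maslov index, and $\mathcal L(a)L$ the space of loops in the class $a$. Put
$$\mathbb H_*(a)=H^{S^1}_{*+n+\mu(a)-1}(\mathcal L(a)L;\mathbb R),\qquad \mathbb H=\bigoplus_a\mathbb H(a),\qquad F^c\mathbb H=\bigoplus_{\theta(a)>c}\mathbb H(a),$$
and let $\widehat{\mathbb H}=\varprojlim\mathbb H/F^c\mathbb H$. The constant loops define a class $[\![L]\!]\in\mathbb H_1(0)$. Our $L_\infty$-operations are graded symmetric, and the $k$-th has homological degree $2k-3$. We give a new proof of the main theorem of [Li].

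**Theorem 1.** *Suppose that $M$ admits a cyclic dilation. Let $L\subset M$ be a closed oriented Lagrangian submanifold which is Spin relative to $\alpha$. Then there are an $L_\infty$-structure $(\tilde\ell_k)_{k\ge1}$ on $\mathbb H$ and elements $\tilde x\in\widehat{\mathbb H}_{-2}$, $\tilde y\in\widehat{\mathbb H}_2$ such that:*

1. *$\tilde\ell_1=0$.*
2. *The operations respect the decomposition over $H_1(L;\mathbb Z)$, and so extend to $\widehat{\mathbb H}$.*
3. *$\tilde x\in F^c\widehat{\mathbb H}_{-2}$ for some $c>0$.*
4. *We have*
$$\sum_{k\ge2}\frac1{k!}\tilde\ell_k(\tilde x,\dots,\tilde x)=0,\qquad \Big(\sum_{k\ge2}\frac1{(k-1)!}\tilde\ell_k(\tilde y,\tilde x,\dots,\tilde x)\Big)_{a=0}=(-1)^{n+1}[\![L]\!].$$

**Corollary 2.** *If $L$ is moreover a connected $K(\pi,1)$ space, then some $\gamma\in\pi_1(L)$ with $\mu(\gamma)=2$ and $\theta(\gamma)>0$ has a centralizer of finite index. The corresponding covering is homotopy equivalent to the product of $S^1$ with an $(n-1)$-dimensional CW complex.*

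The classification of prime Lagrangian 3-manifolds in [Li] follows from this by 3-manifold topology alone.

**Remark 3.** Theorem 1, here as in [Li], does not prescribe the $L_\infty$-structure. Ours is transferred from Floer operations near $L$. We obtain the untruncated equations over an ultrapower of $\mathbb R$, and return to $\mathbb R$ on a finite-dimensional subquotient. We do not compare these operations with those of [Li]. Nor do we discuss holomorphic representatives of $\gamma$, which [Li] extracts from its construction rather than from the statement.

The proof has two ingredients.

- **An estimate (Lemma 9).** Take a Hamiltonian that rises very steeply around $L$ and is constant farther out. Floer curves between its short orbits near $L$ cannot break at any other kind of orbit. These orbits therefore carry an $L_\infty$-structure that deforms the one for $T^*L$ by terms of positive area. No disc bubbles occur, because the curves have no boundary.
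- **A rigidity statement (Proposition 5).** The undeformed algebra contains an element whose bracket multiplies the class $a$ by $\theta(a)$. This forces the deformation to be a Maurer–Cartan twist.

Both have antecedents. The second adapts the classical vanishing of Lie algebra cohomology in nonzero weight for an inner grading [Fuk, §1.5]. The first combines the integrated maximum principle [AS] with the rescaling trick for Floer operations [Ab1]. Lemma 8 uses Fukaya's trick [Fu2] and a filtration by relative area like that of [Gr]. Actions of the framed little discs on Floer complexes are constructed in [AGV] for monotone data. Our data are not monotone, so we construct the action directly.

We take for granted transversality, compactness, gluing and orientations for families of Floer equations in exact manifolds [AS, Ab2]. Besides standard homological algebra, we use three theorems.

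- **(A) Viterbo's theorem.** With coefficients twisted by $w_2(L)$, there is an isomorphism of BV algebras $SH^*(T^*L)\cong H_{n-*}(\mathcal LL)$ [Ab2]. There is also an isomorphism $SH^*_{S^1}(T^*L)\cong H^{S^1}_{n-*}(\mathcal LL)$, compatible with the erasing maps ([Vi, Zha]; see [BO, §1]). Both respect the components of $\mathcal LL$.
- **(B) Tamanoi's formula** [Ta]. The loop bracket with the Poincaré dual of $\zeta\in H^1(L)$ acts on $H_*(\mathcal L(a)L)$ as multiplication by $\zeta(a)$, up to an overall sign.
- **(C) Formality** [GS, Še]. The real chain operad of framed little discs is quasi-isomorphic to its homology, the BV operad.

Section 2 deduces Corollary 2. Section 3 reduces Theorem 1 to a chain level statement, which Section 4 proves.

## 2. Proof of the Corollary

We follow [La, §5] and [Li, §2]. The component of $\mathcal LL$ containing $\gamma$ is homotopy equivalent to the covering $L_\gamma$ associated with the centralizer $Z_\gamma$. In particular the constant loops include into their component by a homotopy equivalence, so $[\![L]\!]\ne0$. By Theorem 1 there are classes $a_i$ with $\theta(a_i)>0$ and sum $a$ such that
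$$H^{S^1}_{n-3+\mu(a_i)}(\mathcal L(a_i)L)\ne0,\qquad H^{S^1}_{n+1-\mu(a)}(\mathcal L(-a)L)\neq0 .$$

If $\theta(b)\ne0$, some map $L\to S^1$ has nonzero degree on $b$. Averaging it along loops gives an equivariant map from $\mathcal L(b)L$ to a circle rotating at nonzero speed. Hence the real Euler class of the action vanishes, and the marking map $H^{S^1}_j(\mathcal L(b)L)\to H_{j+1}(\mathcal L(b)L)$ is injective. The target vanishes for $j\ge n$, so $\mu(a_i)\le2$ and $\mu(a)\ge2$.

Maslov indices are even, so $\mu(a_i)=2$ for some $i$. Then $H_n(\mathcal L(a_i)L)\ne0$, so $L_\gamma$ is compact for some $\gamma$ in the class $a_i$. Finally, $Z_\gamma=\langle\gamma\rangle\times\ker(\mu|_{Z_\gamma})$. The covering associated with the second factor is an open aspherical $n$-manifold, which has the homotopy type of an $(n-1)$-complex. ∎

## 3. Euler elements and Maurer–Cartan elements

### 3.1 Chain level statement of Theorem 1

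Fix a non-principal ultrafilter on $\mathbb N$. Let $\mathbb K$ be the field of real sequences, where two sequences are identified if they agree on a set in the ultrafilter. An identity that holds for all large indices holds in $\mathbb K$. Conversely, finitely many polynomial identities in $\mathbb K$ hold simultaneously for some index.

Call a submonoid $G\subset H_1(L;\mathbb Z)$ *positive* if $\theta>0$ on $G_+=G\setminus\{0\}$ and each set $\{g\in G:\theta(g)\le E\}$ is finite. Then $\theta\ge\hbar$ on $G_+$ for some $\hbar>0$.

For a cohomologically graded $\mathbb K$-vector space $V=\bigoplus_aV(a)$, put
$$\mathfrak m(a)=V(a)\otimes\mathbb K(\!(u)\!)/u\mathbb K[\![u]\!],\qquad \mathfrak m=\bigoplus_a\mathfrak m(a).$$
Let $\widehat{\mathfrak m}$ be its completion, defined as for $\mathbb H$. We consider $u$-linear $L_\infty$-structures, with $\ell_k$ of degree $3-2k$, of the form
$$\ell_k=\sum_{g\in G}\ell^g_k,\qquad \ell_k^g=\sum_{j\ge0}u^j\ell_k^{g,j},$$
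where $\ell^{g,j}_k:V^{\otimes k}\to V$ raises the total class by $g$. Since $G$ is positive, the operations $\ell^0_k$ form an $L_\infty$-structure by themselves. Write $d=\ell_1^{0,0}$.

**Theorem 4.** *Under the hypotheses of Theorem 1, there are a positive monoid $G$ and such a structure $(V,\ell)$ with the following properties.*

**(a)** *$H^*(\mathfrak m(a),\ell_1^0)\cong\mathbb H_{1-*}(a)\otimes\mathbb K$.*

**(b)** *There is a $d$-cocycle $\xi\in V^1(0)$ such that $\ell_2^{0,0}(\xi,\cdot)$ induces multiplication by $\theta(a)$ on $H(V(a),d)$. If $\theta(a)\ne0$, the operator induced there by $\ell_1^{0,1}$ has kernel equal to its image.*

**(c)** *There is $z\in\widehat{\mathfrak m}^{-1}$ with $\ell_1z=\sum_{g\in G}e^g$, where $e^g\in\mathfrak m(g)$ and $e^0$ represents $[\![L]\!]$.*

### 3.2 Deformations are twists

**Proposition 5.** *Assume* (b). *There are an element $x=\sum_{g\in G_+}x^g$ of degree 2, with $x^g\in V(g)[\![u]\!]$, and a $u$-linear operator $T=\mathrm{id}+\sum_{g\in G_+}T^g$, with $T^g$ raising the class by $g$, such that*
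$$\sum_{k\ge1}\frac1{k!}\ell^0_k(x,\dots,x)=0,\qquad T\circ\ell_1=\ell_1^x\circ T,\qquad\text{where }\ \ell^x_1=\sum_{k\ge0}\frac1{k!}\ell^0_{k+1}(\,\cdot\,,x,\dots,x).$$

*Proof.* Let $\mathfrak D(g)$ be the product over $k\ge0$ of the spaces of maps $\mathrm{Sym}^kV\to V$ that raise the class by $g$. Its elements are formal vector fields on $V[2]$, and it is essential that the constant fields, $k=0$, are included. Each Taylor coefficient of a Lie bracket of such fields is a finite sum. The structure $\ell$ is a degree one vector field
$$Q=\sum_{g\in G}Q^g,\qquad Q^g=\sum_ju^jQ^{g,j}\in\mathfrak D(g)[\![u]\!],$$
with $[Q,Q]=0$ and $Q(0)=0$.

We claim that $(\mathfrak D(g),\operatorname{ad}Q^{0,0})$ is acyclic for $g\in G_+$. Regard $\xi$ as a constant vector field and put $N=[Q^{0,0},\xi]$. The chain map $\operatorname{ad}N$ is null-homotopic, with homotopy $\operatorname{ad}\xi$. The field $N$ has no constant term because $d\xi=0$, and its linear term is $\pm\ell_2^{0,0}(\xi,\cdot)$. So $\operatorname{ad}N$ preserves the complete filtration of $\mathfrak D(g)$ by arity.

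The cohomology of the $k$-th graded piece consists of the maps $\mathrm{Sym}^kH(V,d)\to H(V,d)$ that raise the class by $g$. By (b), $\operatorname{ad}N$ acts on it as $\pm\theta(g)\ne0$. Thus $\operatorname{ad}N$ is a null-homotopic quasi-isomorphism, which proves the claim. By the $u$-adic filtration, $(\mathfrak D(g)[\![u]\!],\operatorname{ad}Q^0)$ is acyclic too.

List $G_+=\{g_1,g_2,\dots\}$ in order of nondecreasing $\theta$. Suppose that formal coordinate changes have removed the components $g_1,\dots,g_{i-1}$ of $Q$. The component $g_i$ of $[Q,Q]=0$ then reads $[Q^0,Q^{g_i}]=0$. Hence $Q^{g_i}=[Q^0,A_i]$ for some $A_i\in\mathfrak D(g_i)[\![u]\!]$ of degree zero. The flow of $A_i$ replaces $Q$ by $e^{\operatorname{ad}A_i}Q$. This removes $Q^{g_i}$ and otherwise changes only components with larger $\theta$.

Since $G$ is positive, these flows and their infinite composition converge. We obtain a formal diffeomorphism $\Psi$, equal to the identity modulo terms in $G_+$, which need not fix the origin. For the original $Q$ it satisfies
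$$Q^0(\Psi(v))=D\Psi(v)\,Q(v).$$
Put $x=\Psi(0)$ and $T=D\Psi(0)$. Since $Q(0)=0$, this identity and its derivative at $v=0$ are the two assertions. ∎

### 3.3 Passing to string homology

**Proposition 6.** *Theorem 4 implies Theorem 1.*

*Proof.* Take $x$ and $T$ from Proposition 5 and put $y=Tz$. By (c), $\ell_1^xy=e^0$ modulo classes with $\theta>0$.

Suppose $\theta(a)\ne0$. By the second part of (b), any $\ell_1^0$-cocycle in $V(a)(\!(u)\!)$ is cohomologous to one of higher order in $u$. Iterating shows that this complex is acyclic. The connecting map therefore gives
$$H^*(V(a)[\![u]\!],\ell_1^0)\cong H^{*+1}(\mathfrak m(a),\ell_1^0)\cong\mathbb H_{-*}(a)\otimes\mathbb K .$$

Under $\ell^0$, the space $\mathfrak g=\bigoplus_{\theta(a)>0}V(a)[\![u]\!]$ is an $L_\infty$-algebra, and $\mathfrak n=\mathfrak m/\bigoplus_{\theta(a)>0}\mathfrak m(a)$ is a module over it. Form the semidirect product $\mathfrak g\oplus\mathfrak n[1]$, in which operations with two or more inputs from $\mathfrak n$ vanish. Its cohomology is $\mathbb H_{-*}\otimes\mathbb K$.

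Choose a contraction onto cohomology that preserves classes. Homotopy transfer [La, Proposition 4.9] gives an $L_\infty$-structure $\ell'$ on $\mathbb H\otimes\mathbb K$ with $\ell_1'=0$, and an $L_\infty$-morphism $p$ to it whose linear term is the projection. Both preserve classes and the number of factors from $\mathfrak n$. Put
$$X=\sum_{k\ge1}\frac1{k!}p_k(x,\dots,x),\qquad Y=\pm\sum_{k\ge0}\frac1{k!}p_{k+1}(y,x,\dots,x),$$
where the sign accounts for the shift. These have degrees $-2$ and $2$ in $\widehat{\mathbb H\otimes\mathbb K}$. The element $X$ is a Maurer–Cartan element supported on $G_+$, and $Y$ is a finite sum. Moreover,
$$\sum_{k\ge1}\frac1{k!}\ell'_{k+1}(Y,X,\dots,X)=\sum_{k\ge0}\frac1{k!}p_{k+1}(e^0,x,\dots,x)=[\![L]\!].$$
The terms with $k\ge1$ in the middle sum vanish because $\mathfrak n$ has no classes with $\theta>0$. This is Theorem 1 over $\mathbb K$.

To return to $\mathbb R$, choose $E>0$ with $Y$ supported in $\theta\ge-E$. Restrict to the classes with $\theta\ge-E$, and divide by the ideal of classes with $\theta>E$. Both equations survive, and $X$ becomes a finite sum.

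Take the smallest real subspace of $\mathbb H$, graded by class and degree, whose $\mathbb K$-span contains $X$, $Y$ and $[\![L]\!]$. It is finite-dimensional. Enlarge it in the same way to contain the values of all operations on it, and repeat. A nonzero operation has at least two inputs, and all but at most one of them have $\theta\ge\hbar$. So only finitely many arities occur, and the vectors added in round $j$ have $\theta\ge-E+j\hbar$. The process ends with a finite-dimensional $\mathcal N\subset\mathbb H$ such that $\mathcal N\otimes\mathbb K$ is closed under the operations.

In a real basis of $\mathcal N$, the structure constants and the coordinates of $X,Y$ are finitely many elements of $\mathbb K$. The $L_\infty$-relations and the two equations are finitely many polynomial identities among them. They hold for some index, which gives a real solution on $\mathcal N$. Extend the operations to $\mathbb H$ through a projection $\mathbb H\to\mathcal N$ preserving class and degree. Take $\tilde x=X$, $\tilde y=(-1)^{n+1}Y$ and $c=\hbar/2$. ∎

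## 4. Moduli spaces and a priori estimates

### 4.1 Hamiltonians

Enlarging $\overline M$, assume that $L$ lies in its interior. Choose a metric on $L$ with nondegenerate closed geodesics, scaled so that $W=\{r\le4\}\subset T^*L$ is a Weinstein neighborhood, where $r=|p|$. Put $r=4$ outside $W$. On $W$ we have $\theta=\lambda+\eta$, with $\lambda=p\,dq$ and $\eta$ closed. Let $\beta=\lambda/r$.

Fix a compatible almost complex structure $J_0$ that is of contact type on the end of $M$ and satisfies $dr\circ J_0=-\lambda$ on the collar $\{1\le r\le4\}\subset W$. Our convention is $\iota_{X_H}\omega=-dH$.

For each large integer $\nu$, choose a smooth Hamiltonian $H=h(r)$ such that:

- $h(0)=0$, $h'\ge0$, $h'(1)\le1/\nu$, and $h''>0$ on $[0,\frac32]$;
- $h'(r)=\nu(r-1)$ on $[1+\frac1\nu,\frac32]$;
- $h$ is constant for $r\ge2$.

Put $\delta=\nu^{-1/2}$ and $U=\{r<1+\delta\}$. The 1-periodic orbits in $\{r\le\frac32\}$ are the points of $L$ and one circle of orbits for each closed geodesic, lying where $h'(r)$ equals its length.

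Perturb $H$ by a function $F_t$ with $\|F\|_{C^2}\le\nu^{-2}$, supported in $U$ near $L$ and near the circles of length at most $\sqrt\nu/2$. Arrange that $L$ splits into the critical points of a fixed Morse function and each of these circles into two nondegenerate orbits [CFHW]. We call the resulting orbits *inner*. All other orbits remain degenerate.

The inner orbits are labelled by a set independent of $\nu$, each label occurring for all large $\nu$. Let $V$ be the $\mathbb K$-vector space with this basis. An inner orbit $x$ has a length $\operatorname{len}(x)$, and only finitely many lie below a given length. Assign to $x$ the class $a(x)=-[q\circ x]\in H_1(L;\mathbb Z)$.

The degree of $x$ in $M$ is its degree in $T^*L$ plus $\mu(a(x))$, since the two trivializations of the canonical bundle differ by the Maslov class. For example, near a circle in $\mathbb C$ the simple counterclockwise orbits have degrees $-2,-1$ in place of $0,1$.

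### 4.2 Moduli spaces of domains

For $k\ge1$, a point of $\mathcal F(k)$ consists of the following data.

- Maps $f_i(z)=c_i+b_iz$, with $b_i\in\mathbb C^*$ and $1\le i\le k$, that send the closed unit disc to disjoint subsets of its interior. The surface $S=\mathbb C\setminus\{c_i\}$ has an output end $e^{-2\pi(s+it)}$, $s\le0$, and input ends $f_i(e^{-2\pi(s+it)})$, $s\ge0$.
- A closed 1-form $\tau_0$ and a positive function $\rho$ on $S$. They equal $(dt,1)$ on the output end and $(\rho_i\,dt,\rho_i)$ on the $i$-th input end, for constants $\rho_i>0$.

The form $\tau=\tau_0/\rho$ equals $dt$ on every end. We compose as for little discs, multiplying the pair $(\tau_0,\rho)$ inserted at the $i$-th input by $\rho_i$. This makes $\mathcal F$ an operad without unit. The pairs $(\tau_0,\rho)$ form a nonempty convex set, so $\mathcal F$ is equivalent to the framed little discs.

Let $\mathcal P$ be its operad of smooth singular real chains, composed using the shuffle map. Let $\mathcal O\to\mathcal P$ be the Boardman–Vogt resolution, which is a quasi-isomorphism [BM]. Concretely, $\mathcal O$ is freely generated by *cells*. A cell is a rooted tree with labelled leaves, whose vertices carry simplices in $\mathcal F$ and whose interior edges carry the interval $[0,\infty]$.

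A cell parametrizes a compact family of domains, obtained by joining the vertices by cylindrical *necks* of the given lengths. Its boundary consists of:

- faces of the simplices;
- faces where a neck has length $0$, given by composition in $\mathcal P$;
- faces where a neck has length $\infty$, given by composition in $\mathcal O$.

Relabelling the inputs permutes the cells freely.

Let $\epsilon$ be the loop $z\mapsto e^{2\pi i\phi}z/2$ in $\mathcal F(1)$, with $(\tau_0,\rho)=(dt,1)$. The two shuffles in $\epsilon\circ\epsilon$ are the same simplex with opposite signs, so $\epsilon\circ\epsilon=0$ in $\mathcal P$. Let $\epsilon_j$ be the linear tree with $j$ vertices labelled $\epsilon$.

**Lemma 7.** *There are symmetric chains $m_{k,j}\in\mathcal O(k)$ of dimension $2k+2j-3$, for $k\ge1$, $j\ge0$ and $(k,j)\ne(1,0)$, such that $m=\sum u^jm_{k,j}$ satisfies $\partial m+\frac12[m,m]=0$. Moreover, $m_{1,j}=\pm\epsilon_j$, and $m_{2,0}$ represents the BV bracket.*

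Here $[\cdot,\cdot]$ is the commutator of symmetrized operadic composition, as for vector fields.

*Proof.* For any dg operad, such series form a dg Lie algebra, complete for the filtration by $k-1+j$. A quasi-isomorphism of operads induces a filtered quasi-isomorphism of these Lie algebras. It therefore induces a bijection on gauge classes of Maurer–Cartan elements [DR].

In the BV operad, let $\ell_2(v,v')=\Delta(vv')-(\Delta v)v'-(-1)^{|v|}v\Delta v'$. Then $u\Delta+\ell_2$ is a Maurer–Cartan element. Transport it to $\mathcal O$ using (C). The homology classes of $m_{1,1}$ and $m_{2,0}$ are preserved.

Since $\epsilon\circ\epsilon=0$, a series $\sum_j\pm u^j\epsilon_j$ is also a Maurer–Cartan element, with the same leading class as the arity one part of $m$. The obstructions to a gauge equivalence between the two lie in $H_{2j-1}(\mathcal O(1))=H_{2j-1}(S^1)$ for $j\ge2$, so they vanish. Apply this gauge equivalence to $m$. ∎

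### 4.3 Moduli spaces of Floer solutions

Choose $J_t$, equal to $J_0$ outside $U$, so that the Floer cylinders of $H+F_t$ between inner orbits are regular. On the domains in a cell, consider maps $w:S\to M$ with inner asymptotics satisfying
$$(dw-X_K)^{0,1}=0,\qquad K=H\tau+P.$$
Here $P$ is a 1-form on $S$ with values in functions on $M$, and the equation uses a domain-dependent compatible structure $J$. We require $P$ and $J-J_0$ to be supported in $U$, and $(P,J)$ to be asymptotic to $(F_t\,dt,J_t)$ on the ends. We take $P$ to be the sum of an arbitrarily small term and of $F_t\,dt$ multiplied by a cut-off function. The cut-off is supported in the ends and necks and is independent of $\nu$.

For each $\nu$, choose these data equivariantly by induction on the dimension of the cell, extending the choices on its faces. They are continuous and piecewise smooth in the parameters, since faces of length $0$ are triangulated by shuffles. As in [AS, §3.2], the perturbations may extend along the ends with superexponential decay. Every solution maps its ends into $U$ eventually, so generic choices make all solutions regular, on all smooth pieces and their faces.

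In what follows, the translation invariant cylinder is treated as one more cell, with $\tau=dt$ and $\rho=1$.

### 4.4 A priori estimates

Let $w$ be a solution with output $x_0$ and inputs $x_1,\dots,x_k$, and put
$$g=a(x_0)-\sum_{i\ge1}a(x_i).$$

For $i=0,1$, define $\theta_i=\phi_i(r)\beta+\eta$ on $W$ and $\theta_i=\theta$ elsewhere. The functions $\phi_i$ are smooth, nondecreasing and equal to $r$ on $[3,4]$, and they satisfy:

- $\phi_0=0$ on $[0,2]$, $\phi_0'>0$ on $(2,4]$, and $\phi_0$ is independent of $\nu$;
- $\phi_1=r$ on $[0,1+\delta]$, $\phi_1'\le1$ on $[0,2]$, and $\phi_1$ is constant on $[1+2\delta,2]$.

Since $d\theta_i=\phi_i'\,dr\wedge\beta+\phi_i\,d\beta$, we have $d\theta_i(v,Jv)\ge0$ for all our $J$. The form $d\theta_0$ vanishes on $\{r\le2\}$ and tames $J_0$ on the complement.

Where $1+\delta\le r\le2$, applying $dr$ to Floer's equation gives
$$w^*\beta=h'(r)\,\tau-d(\log r\circ w)\circ j. \tag{1}$$

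**Lemma 8.** *There is a positive monoid $G$, independent of $\nu$ and of the cell, that contains every such $g$. If $g=0$ and $d\tau\le0$, then $w$ has image in $\{r<\frac54\}$.*

*Proof.* Let $\zeta_i$ be closed forms giving a basis of $H^1(L;\mathbb R)$. Let $\chi(r)$ equal $1$ for $r\le3$ and $0$ near $r=4$. The forms $d(\chi\zeta_i)$ are supported where $d\theta_0=\omega$, so
$$|d(\chi\zeta_i)(v,J_0v)|\le C_0\,d\theta_0(v,J_0v)$$
for a constant $C_0$. The map $w$ is $J_0$-holomorphic where $r>2$. Stokes' theorem therefore gives
$$\theta(g)=\int_Sw^*d\theta_0\ge0,\qquad|\zeta_i(g)|\le C_0\,\theta(g).$$
If $\theta(g)=0$, then $w$ is locally constant on $\{r\circ w>2\}$. This set is then open and closed, hence empty. So $w$ lies in $W$ and $g=0$. Let $G$ consist of $0$ and all classes with $\theta(g)>0$ that satisfy the displayed inequalities. It is a positive monoid.

Now let $g=0$ and $d\tau\le0$. Choose a regular value $b\in(1+2\delta,\frac54)$ of $r\circ w$. Suppose that the compact set $\Omega=\{r\circ w\ge b\}$ is nonempty, and let $\Gamma=-\partial\Omega$. By (1),
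$$\int_\Gamma w^*\beta>h'(b)\int_\Gamma\tau=-h'(b)\int_\Omega d\tau\ge0 .$$
On the other hand $X_H\in\ker d\beta$, so $w^*d\beta\ge0$ on $\Omega$, and $\int_\Gamma w^*\beta=-\int_\Omega w^*d\beta\le0$. This is a contradiction. ∎

By a *circle* we mean a curve $\{s\}\times S^1$ in an end or a neck.

**Lemma 9.** *Each cell has a constant $C$, independent of $\nu$ and of the asymptotics, with the following properties. Put*
$$B=\sum_{i\ge1}\operatorname{len}(x_i)+\theta(g)+C.$$

1. *$\operatorname{len}(x_0)\le B$.*
2. *Suppose $\nu$ is large in terms of $B$ and the cell. Then any orbit of $H+F_t$ that is a $C^1$-limit of restrictions of such solutions to circles is inner, of length at most $B$.*

*Proof.* We write $C$ for various constants depending only on the cell. Note that $\rho^{\pm1}\le C$ and $\int_S|d\tau|\le C$, uniformly in the lengths of the necks.

*Step 1: a length bound.* Define $\tilde H=\int_0^r\phi_1'h'\,dr$. It equals $H$ on $U$, is constant for $r\ge1+2\delta$, and satisfies $0\le\tilde H\le h(1+2\delta)\le3$. With $\tilde K=\tilde H\tau+P$ we have $\iota_{X_K}d\theta_1=-d\tilde K$. In holomorphic coordinates $s+it$, put $v=\partial_sw-X_{K_s}$. The usual energy computation gives
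$$0\le d\theta_1(v,Jv)\,ds\wedge dt=d(w^*\theta_1-w^*\tilde K)+\mathcal R, \tag{2}$$
where
$$\mathcal R=\big(\partial_s\tilde K_t-\partial_t\tilde K_s+d\theta_1(X_{K_s},X_{K_t})\big)\,ds\wedge dt .$$
The curvature $\mathcal R$ is $\tilde H\,d\tau$ plus terms involving $P$. The latter have integral $O(1/\nu)$ by our choice of $P$. Thus $\int_S|\mathcal R|\le C$, although $H$ itself has size comparable to $\nu$.

Let $\Gamma\subset S$ be a closed 1-manifold that divides $S$ into two parts, oriented as the boundary of the part containing the output. Put
$$\mathcal A_0(\Gamma)=\int_\Gamma w^*\theta_0,\qquad \mathcal A_1(\Gamma)=\int_\Gamma(w^*\theta_1-w^*\tilde K),\qquad\mathcal B=\mathcal A_1-\mathcal A_0 ,$$
and use the same notation for orbits. An inner orbit has $\mathcal A_0(x)=-\theta(a(x))$ and $|\mathcal B(x)-\operatorname{len}(x)|\le1$.

Let $I$ index the inputs in the other part. Stokes' theorem, (2) and $w^*d\theta_0\ge0$ give
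$$\mathcal A_1(\Gamma)\le\sum_{i\in I}\mathcal A_1(x_i)+C,\qquad \mathcal A_0(\Gamma)\ge\mathcal A_0(x_0)-\sum_{i\ge1,\ i\notin I}\mathcal A_0(x_i).$$
Subtracting, and enlarging the constant in $B$, we get
$$\mathcal B(\Gamma)\le B-1. \tag{3}$$
Letting $\Gamma$ tend to the output proves the first assertion. It also bounds the length of any inner limit orbit. A non-inner orbit in $\{r\le\frac32\}$ has $\mathcal B=\phi_1h'-\tilde H\ge\sqrt\nu/2-3$, so (3) excludes it for large $\nu$.

*Step 2: a barrier.* All remaining orbits lie in $\{r>\frac32\}$. So it suffices to show that no circle $c$ is mapped into $\{r>\frac54\}$. Suppose one is, and let $S'$ be the part of $S$ on the output side of $c$.

Choose $\kappa\in[\kappa_0,2\kappa_0]$, where $\kappa_0=1/(10\max\rho)$, to be a regular value of $(r\circ w-1)/\rho$. Put $b=1+\kappa\rho$. For large $\nu$ this function on $S$ takes values in $(1+2\delta,\frac54)$. It is chosen so that
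$$h'(b)\,\tau=\nu\kappa\,\tau_0$$
is a closed form.

The set $\Omega=\{z\in S':r(w(z))\ge b(z)\}$ is compact, with boundary $c-\Gamma$ for a closed 1-manifold $\Gamma$ as in Step 1. Along $\Gamma$ we have $r\circ w=b$, and $(r\circ w)/b$ increases into $\Omega$. So (1) gives
$$\int_\Gamma w^*\beta\ \ge\ \nu\kappa\int_\Gamma\tau_0-\int_\Gamma d\log b\circ j .$$
Since $\tau_0$ is closed, $\int_\Gamma\tau_0=\int_c\tau_0\ge\min\rho$. Since $db=0$ on the ends and necks, the last integral has absolute value at most $\int_S|d(d\log b\circ j)|\le C$.

Near $w(\Gamma)$ we have $\phi_0=0$, while $\phi_1\ge1$ and $\tilde H\le3$ are constant. Also $|\int_\Gamma\tau|\le1+\int_S|d\tau|$. Hence
$$\mathcal B(\Gamma)=\phi_1\int_\Gamma w^*\beta-\tilde H\int_\Gamma\tau\ \ge\ \nu/C-C .$$
For large $\nu$ this contradicts (3). ∎

### 4.5 Proof of the main theorem

By Proposition 6, it remains to prove Theorem 4.

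**The operations.** Fix a cell, inputs and an output, and let $\nu$ be large. Solutions have bounded energy, they remain in $\overline M$ by the maximum principle, and there are no holomorphic spheres. A sequence of solutions can break only at orbits that are limits of circles. By Lemma 9 these are inner, hence nondegenerate, so the usual compactness and gluing theorems apply.

The signed count of rigid solutions is therefore defined for all large $\nu$, and gives an element of $\mathbb K$. For given inputs and a given $g$, Lemma 9(1) confines the output to a finite set independent of $\nu$. So each cell defines maps $V^{\otimes k}\to V$ indexed by $g\in G$.

In a broken solution, the class of each component lies in $G$. By Lemma 9(1), the intermediate orbit again ranges over a finite set independent of $\nu$. The boundary relations of the one-dimensional moduli spaces thus hold in $\mathbb K$. They say that the Floer differential squares to zero, and that our maps define an action of the dg operad $\mathcal O$.

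Let $\ell$ be the sum of the Floer differential and the action of the element $m$ from Lemma 7. It is an $L_\infty$-structure of the required form.

**Proof of (a).** The cell $\epsilon_j$ is the family of cylinders with $j$ ordered angle decorations that defines the circle action on Floer complexes [Sei, §8b], [Ga]. A face where two decorations meet contributes zero, because our data there are invariant under exchanging the two angles. The usual data have this invariance too, and the usual proof of independence of choices needs nothing more. So $\ell_1$ counts the curves in the standard equivariant differential.

By Lemma 8, the curves counted by $\ell_1^0$ lie in $\{r<\frac54\}$. They are therefore the curves for a convex Hamiltonian on $T^*L$. The relative Spin structure identifies the twisting by $\alpha$ with the twisting by $w_2(L)$.

As $\nu\to\infty$, the quantity $\mathcal B(x)$ tends to $\operatorname{len}(x)$ for each inner orbit, and the curvature on each $\epsilon_j$ tends to zero. Let $\Lambda>0$ not be the length of a closed geodesic. For large $\nu$, the orbits of length less than $\Lambda$ then span a finite-dimensional $S^1$-subcomplex. It computes the symplectic cohomology of $T^*L$ at slope $\Lambda$, in both its ordinary and equivariant versions, naturally in $\Lambda$.

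These groups are finite-dimensional in each degree, so passing to the ultrapower tensors them with $\mathbb K$. Take the direct limit over $\Lambda$ and apply (A). This gives
$$H^*(V(a),d)\cong H_{n+\mu(a)-*}(\mathcal L(a)L;\mathbb K),\qquad H^*(\mathfrak m(a),\ell_1^0)\cong\mathbb H_{1-*}(a)\otimes\mathbb K .$$
Here we reverse loops if necessary, to match the sign in $a(x)$.

**Proof of (b).** The $g=0$ part of the action of $\mathcal O$ makes $H(V,d)$ a BV algebra, whose bracket is induced by $\ell_2^{0,0}$. Its BV operator is the standard one, as just shown. We check that its product is also standard.

Lemmas 8 and 9 hold verbatim for domains with $(\tau_0,\rho)=(dt,\frac12)$ on the output end, where the output is an inner orbit of a perturbation of $2H$. Two such domains are:

- the monotone continuation cylinder from $H$ to $2H$;
- the pair of pants with $\rho\equiv\frac12$, for which $\tau$ is closed.

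Both have $d\tau\le0$. By Lemma 8, their $g=0$ parts are the standard continuation map and the standard product for $T^*L$. By convexity of the set of pairs $(\tau_0,\rho)$, our pair of pants followed by the first domain is homotopic to the second. Continuation induces the identity on $SH^*(T^*L)$, so the two products agree.

By (A) and (B), a cocycle $\xi$ representing $\pm[\theta|_L]\in H^1(L)$ has the first property in (b). It comes from constant loops, so $\Delta[\xi]=0$. On $H(V(a),d)$ we therefore have
$$\Delta(\xi\cdot v)+\xi\cdot\Delta v=\theta(a)\,v .$$
This gives the second property.

**Proof of (c).** Since $M$ has a cyclic dilation, there is a nondegenerate Hamiltonian $A$, linear at infinity, whose equivariant Floer complex contains a primitive $z_A$ of the unit $e_A$. Only the slope of $A$ matters, so we may arrange two things, independently of $\nu$.

- Outside a compact set, $A$ equals a function $A_\infty$ that vanishes on $\overline M$ and is convex in the Liouville coordinate.
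- On the collar $\{1\le r\le4\}\subset W$, the function $A$ is a small multiple of $r$, and all its Floer data equal $(A,J_0)$. No orbit of $A$ meets this collar, so this is compatible with transversality.

Adding $A_\infty$ to $H$ does not change the curves counted by $\ell_1$, since they lie in $\overline M$. We count three further kinds of solutions, whose outputs are inner orbits of $H+F_t+A_\infty$:

1. planes with $K=\chi(s)(H+A_\infty)\,dt+P$, where $\chi$ decreases from $1$ on the output end to $0$ near the center;
2. continuation cylinders from $A$, with angle decorations;
3. planes for a path of data joining (1) to the plane defining $e_A$ followed by the undecorated cylinder in (2).

We interpolate between the Hamiltonians by cut-off functions independent of $\nu$, monotonically at infinity. Inside $W$ we perturb only in $U$.

Because $A$ is radial on the collar, there are functions $\tilde A_i$, for $i=0,1$, with $\iota_{X_A}d\theta_i=-d\tilde A_i$. They equal $A$ outside $W$ and are bounded on $W$ independently of $\nu$. Include them, and $A_\infty$, in the Hamiltonian term of $\mathcal A_i$. Then (2) holds for both $\theta_0$ and $\theta_1$, and the positive part of the curvature has integral bounded independently of $\nu$. As in Step 1 of Lemma 9, we obtain
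$$\mathcal B(\Gamma)\le\theta(a(x_0))+C$$
for every $\Gamma$ that separates the output from the interpolation region. Step 2 uses only this bound and the part of the domain on the output side of $c$, so it applies unchanged.

Thus, for large $\nu$, these solutions break only at orbits of $A$ on the input side and at inner orbits of bounded length on the output side. Also, only finitely many outputs satisfy any given upper bound on $\theta(a(x_0))$. The three counts therefore define a cocycle $e$, an equivariant chain map $\Phi$ to $(\widehat{\mathfrak m},\ell_1)$, and a cochain $z'$. Regard $e$ and $z'$ as multiples of $u^0$. Since $u$ annihilates such elements, we have
$$\Phi(e_A)=e+\ell_1z' .$$
Hence $z=\Phi(z_A)-z'$ satisfies $\ell_1z=e$.

The planes in (1) remain in $\overline M$ and have $d\tau\le0$, so Lemma 8 applies to them with no inputs. It shows that $e=\sum_{g\in G}e^g$, and that $e^0$ counts the planes defining the unit of $SH^*(T^*L)$. By (A), the class of $e^0$ in $\mathfrak m(0)$ is $[\![L]\!]$. This proves Theorem 4, and with it Theorem 1. ∎
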